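\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\PPP}{\mathbb P^{\otimes}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfv}{\mathsf v}
\newcommand{\sfx}{\mathsf x}
\newcommand{\sfy}{\mathsf y}
\newcommand{\e}{\mathrm e}
\newcommand{\lra}{\leftrightarrow}

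\begin{document}

\title[Finite connections in 2D]{A Short Proof of Sharp Asymptotics for Finite Connections in 2D Supercritical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campanino, Ioffe and Louidor showed that, in supercritical bond percolation on $\Z^2$, two sites at distance $N$ along an axis lie in the same finite cluster with probability $\psi N^{-2}\e^{-2\tau N}(1+o(1))$. We give a short, self-contained proof. From percolation theory it takes only the Harris and BK inequalities and subcritical exponential decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}

Truncated correlations of the planar Ising model at low temperature decay exponentially with a prefactor $|\sfx|^{-2}$, where the Ornstein--Zernike law would give $|\sfx|^{-1/2}$. For the Ising model this comes from the exact solution \cite{MW}. Campanino, Ioffe and Louidor \cite{CIL} established the same behaviour for Bernoulli percolation. The purpose of this paper is to give a simpler proof of their theorem.

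Fix $0<p<1/2$, and let $\PP$ be bond percolation on $\Z^2$ with parameter $p$. Declare an edge of the dual lattice $(\frac12,\frac12)+\Z^2$ open when the edge it crosses is closed. The dual model is then supercritical, with parameter $p^*=1-p$. Put $0^*=(\frac12,\frac12)$, $\sfx_N^*=(N+\frac12,\frac12)$ and
\[
g_N=\PP\bigl(0^*\text{ and }\sfx_N^*\text{ belong to the same finite dual cluster}\bigr).
\]
The inverse correlation length of the subcritical model along the axis is
\[
\tau=-\lim_{n\to\infty}\frac1n\log\PP\bigl(0\lra(n,0)\bigr).
\]
It satisfies $0<\tau<\infty$; see \cite{Ke,Gr}.

\begin{bigthm}[\cite{CIL}]\label{thm:A}
For every $p^*\in(1/2,1)$ there is $\psi=\psi(p^*)\in(0,\infty)$ such that
\[
g_N=\frac{\psi}{N^2}\,\e^{-2\tau N}\bigl(1+o(1)\bigr)\qquad\text{as }N\to\infty .
\]
\end{bigthm}

The rate $2\tau$ was identified in \cite{CCGKS}. The finite dual cluster is enclosed by an open circuit, which consists of two long subcritical connections. The power $N^{-2}$ reflects their mutual avoidance, as explained heuristically in \cite{BF}. For planar random-cluster models the same order was obtained, up to constant factors, in \cite{DA}. In dimensions $d\ge3$ the prefactor is the Ornstein--Zernike one; see \cite{BPS} for high densities and \cite{AK,FH} for the whole supercritical phase.

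The proof in \cite{CIL} has four main ingredients: an adaptation of the Ornstein--Zernike theory of \cite{CI,CIV}; an extension of the fluctuation identities of \cite{AD,BJD} to a pair of walks conditioned not to cross; a repulsion estimate for the conditioned walks; and a decoupling argument for the clusters which they carry.

We keep two ideas of \cite{CIL}: the splitting of the enclosing cluster into two end pieces and a double connection, and the comparison with two independent clusters. The first ingredient is replaced by a single mass gap estimate, which we prove directly. The other three are not needed. We never condition a walk. Instead, the whole interaction between the two connections, including their avoidance, is treated as one localized perturbation of an explicit kernel.

\subsubsection*{Effective random walk picture}
Let $\W=\{a\in\Z^2:a_1<a_2\}$. A state $a$ records the heights of the two connections. Write $[a]=a_2-a_1$ for the gap, and $\bar a=(a_2,a_1)$. A \emph{kernel} on $\Z^2$ or on $\W$ is a function $A(n;a,b)$ of an integer time $n\ge0$ and two states, which is unchanged when $(1,1)$ is added to both states. Kernels are multiplied by
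\[
(AB)(n;a,b)=\sum_{m=0}^n\sum_{a'}A(m;a,a')B(n-m;a',b),
\]
and the unit is $I(n;a,b)=\mathbf 1_{\{n=0,\,a=b\}}$.

Let $k$ be a probability distribution on $\N\times\Z^2$, where $\N=\{1,2,\dots\}$, with the following properties.
\begin{itemize}
\item[\bf(P1)] $k(n,x)\le C\e^{-c(n+|x|)}$.
\item[\bf(P2)] $k(n,x)$ is invariant under $x\mapsto\bar x$ and under a change of sign of either coordinate of $x$.
\item[\bf(P3)] $k(1,(0,0))>0$ and $k(2,(1,0))>0$.
\end{itemize}
We view $k$ as the kernel $k(n;a,b)=k(n,b-a)$ on $\Z^2$. Its antisymmetrization is
\[
Q(n;a,b)=k(n;a,b)-k(n;a,\bar b),\qquad a,b\in\W .
\]
Now let $K\ge0$ be a kernel on $\W$ which vanishes at $n=0$, and let $G=\sum_{m\ge0}K^m$. We assume that $K$ differs from $Q$ only at small gaps, and that the gap is transient:
\begin{itemize}
\item[\bf(K1)] $|(K-Q)(n;a,b)|\le C\e^{-c(n+[a]+[b]+|b_1-a_1|)}$.
\item[\bf(K2)] $\sum_{n\ge0}\sum_{b:[b]=z}G(n;a,b)\le C\min\{[a],z\}$ for all $a\in\W$ and $z\in\N$.
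\end{itemize}

\begin{bigthm}\label{thm:B}
Under these assumptions there are $\kappa>0$ and $U,V:\N\to\R$, with $U(z)-z$ and $V(z)-z$ bounded, such that for all $a,b\in\W$,
\begin{equation}\label{eq:B}
\lim_{n\to\infty}n^2G(n;a,b)=\kappa\,U([a])V([b])
\quad\text{and}\quad
\sup_{n\ge0}\,(1+n)^2G(n;a,b)\le C[a]^3[b]^3 .
\end{equation}
\end{bigthm}

Several of our devices are classical. Renewal at lines which a cluster meets only once goes back, in percolation, to \cite{CCC}. Proving a mass gap by a BK estimate followed by local surgery is the scheme of \cite{CI,CIV}; we implement it with a covering lemma in place of skeletons and cones. Antisymmetrization is the reflection method of Karlin and McGregor \cite{KM}. Differentiating a renewal identity to transfer polynomial asymptotics is familiar from the theory of subexponential sequences, cf.\ \cite{CNW}.

\subsubsection*{Organization of the paper}
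In Section~\ref{sec:geometry} we decompose the finite connection, deduce Theorem~\ref{thm:A} from the asymptotics of the double connection (Theorem~\ref{thm:G}), and prove the mass gap. In Section~\ref{sec:reduction} we show that Theorem~\ref{thm:G} is a case of Theorem~\ref{thm:B}. Section~\ref{sec:rw} contains the proof of Theorem~\ref{thm:B} and makes no use of percolation.

\subsubsection*{Remark on notational conventions}
The norm $|\cdot|$ on $\R^2$ is the supremum norm, and distances refer to it. Positive constants $c,C$ may change from line to line. They depend only on $p$ (in Section~\ref{sec:rw}, on $k$ and $K$) unless stated otherwise.

\section{Geometry of Finite Connections}\label{sec:geometry}

\subsection{Notation and standard inequalities}
A \emph{graph} is a finite subgraph of $\Z^2$, also regarded as a subset of the plane. Paths and circuits are self-avoiding. Let $\sfe_1=(1,0)$, let $\cH_j=\{j\}\times\R$, and let $\#_j\Gamma$ be the number of vertices of $\Gamma$ on $\cH_j$.

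Let $\cE_{l,r}$ be the set of edges whose midpoint has horizontal coordinate in $[l,r)$. Define $w_{l,r}(\Gamma)$ as the probability that, within $\cE_{l,r}$, the edges of $\Gamma$ are open and all other edges touching $\Gamma$ are closed. This weight depends only on the part of $\Gamma$ in the strip $[l,r]\times\R$, and
\begin{equation}\label{eq:mult}
w_{l,r}(\Gamma)=w_{l,j}(\Gamma)\,w_{j,r}(\Gamma),\qquad -\infty\le l<j<r\le\infty .
\end{equation}
For connected $\Gamma$, the weight $w(\Gamma)=w_{-\infty,\infty}(\Gamma)$ is the probability that $\Gamma$ is an open cluster. Almost surely all open clusters are finite.

By the Harris inequality $\PP(0\lra(n,0))$ is supermultiplicative, so it is at most $\e^{-\tau n}$. The same inequality and a reflection give $\PP(0\lra(n,y))^2\le\PP(0\lra(2n,0))$. Hence
\begin{equation}\label{eq:decay}
\PP(0\lra\sfx)\le\e^{-\tau|\sfx|}.
\end{equation}
Summing, we get for $r,n\in\N$ and $\sfe_1\cdot\sfu\le0$,
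\begin{equation}\label{eq:radius}
\PP\bigl(0\lra\{|\sfx|=r\}\bigr)\le8r\e^{-\tau r},\qquad
\PP(\sfu\lra\cH_n)\le Cn\e^{-\tau n}.
\end{equation}

Let $\PPP$ be the law of two independent configurations $\omega_1,\omega_2$. Besides the usual BK inequality we use the following form of it \cite{BK}. For any family $\cP$ of pairs of edge-disjoint graphs,
\begin{equation}\label{eq:BK}
\PP\bigl(\exists(A_1,A_2)\in\cP:A_1,A_2\text{ open}\bigr)\le
\PPP\bigl(\exists(A_1,A_2)\in\cP:A_i\text{ open in }\omega_i,\ i=1,2\bigr).
\end{equation}
To recall the proof, we may assume that $\cP$ is finite. Start from $\omega_1=\omega_2$, and make the two copies independent one edge $e$ at a time. Condition on the other edges. If $e$ is pivotal before the change, some pair which is open apart from $e$ uses $e$ in exactly one of its members. After the change it suffices that the corresponding copy of $e$ be open. So no step decreases the probability.

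\subsection{Decomposition of the finite connection}
By planar duality, two dual vertices are connected if and only if no open circuit separates them. A dual cluster is finite if and only if an open circuit surrounds it.

Let $\cA_N$ be the set of connected graphs having $0^*$ and $\sfx_N^*$ in one and the same bounded face. The finite connection occurs exactly when there is a cluster $\Gamma\in\cA_N$ such that no open circuit lying in that face surrounds $0^*$ or $\sfx_N^*$. This $\Gamma$ is unique, being the innermost cluster around $0^*$. The condition on circuits involves only edges which do not touch $\Gamma$. Writing $\pi(\Gamma)$ for its probability, we obtain
\[
g_N=\sum_{\Gamma\in\cA_N}w(\Gamma)\pi(\Gamma).
\]

We first localize $\pi$. Fix an integer $M\ge0$ and let $N>2M$. Let $\pi_M^-(\Gamma)$ be the probability that no open circuit which is disjoint from $\Gamma$ and contained in $\{|\sfx-0^*|<M\}$ surrounds $0^*$. Define $\pi_M^+(\Gamma)$ in the same way for $\sfx_N^*$, and put
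\[
g_{N,M}=\sum_{\Gamma\in\cA_N}w(\Gamma)\pi_M^-(\Gamma)\pi_M^+(\Gamma).
\]
In particular $g_{N,0}=\sum_{\cA_N}w(\Gamma)$. The two boxes are disjoint. A circuit of the kind just described separates $0^*$ from $\sfx_N^*$, so it lies in their common face. Therefore $0\le\pi_M^-\pi_M^+-\pi\le\delta_M$, where $\delta_M$ is twice the probability that some open circuit around $0^*$ is not contained in its box. By \eqref{eq:radius} only finitely many open circuits surround $0^*$ almost surely, so $\delta_M\to0$. Moreover $\pi\ge\vartheta^2$ by the Harris inequality, where $\vartheta>0$ is the probability that the dual cluster of $0^*$ is infinite. Thus
\begin{equation}\label{eq:sandwich}
g_{N,M}-\delta_Mg_{N,0}\le g_N\le g_{N,M},\qquad g_N\ge\vartheta^2g_{N,0}.
\end{equation}

Next we cut $\Gamma$ into pieces of three kinds.
\begin{itemize}
\item A \emph{bridge} from $(l,y)$ to $(r,y')$, $l<r$, is a connected graph in $[l,r]\times\R$ which meets $\cH_l\cup\cH_r$ in exactly these two points.
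\item A \emph{left cap} at $(l,a)$, where $l\ge1$ and $a\in\W$, is a connected graph in $(-\infty,l]\times\R$ which meets $\cH_l$ exactly in $(l,a_1)$ and $(l,a_2)$. We require that a curve in this half-plane, avoiding the graph, join $0^*$ to the \emph{gate} $\{l\}\times(a_1,a_2)$.
\item A \emph{right cap} at $(r,b)$, $r\le N$, is defined symmetrically, with $\sfx_N^*$ in place of $0^*$.
\end{itemize}
An integer $j$ is a \emph{cut} of a cap, or of a graph in $\cA_N$, if the graph has exactly two vertices on $\cH_j$.

\begin{lem}\label{lem:split}
Let $1\le l\le r\le N$. A graph belongs to $\cA_N$ and has cuts at $l$ and $r$ if and only if, for some $a,b\in\W$, it is the union of a left cap at $(l,a)$, two disjoint bridges from $(l,a_i)$ to $(r,b_i)$, $i=1,2$, and a right cap at $(r,b)$. If $l=r$, then $a=b$ and there are no bridges.
\end{lem}

\begin{proof}
Let $\Gamma\in\cA_N$ have these cuts, and let $a,b$ be the heights of its vertices on $\cH_l,\cH_r$. Some circuit of $\Gamma$ surrounds the face of $0^*$ and $\sfx_N^*$. It contains two disjoint crossings from $\cH_0$ to $\cH_{N+1}$, and each of them must use exactly one vertex of $\cH_l$ and one of $\cH_r$. So the circuit consists of a left arc, two crossings of $[l,r]\times\R$ and a right arc.

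A curve from $0^*$ to $\sfx_N^*$ in the face stays inside the circuit. It therefore meets $\cH_l$ and $\cH_r$ only in the gates, and it separates the two crossings within the strip. Since $\Gamma$ is connected, every component of its left, middle or right part contains one of the vertices on $\cH_l\cup\cH_r$. Hence the outer parts are caps and the middle part consists of two disjoint bridges.

Conversely, two disjoint bridges leave a channel between them which joins the two gates. So $0^*$, $\sfx_N^*$ and the gates lie in one face of the union. The union contains a circuit which crosses $\cH_l$ exactly at the two ends of the gate, so this face is bounded.
\end{proof}

For $a,b\in\W$ define $G(0;a,b)=\mathbf 1_{\{a=b\}}$ and, for $n\ge1$,
\begin{equation}\label{eq:G}
G(n;a,b)=\e^{2\tau n}\sum w_{0,n}(B_1\cup B_2),
\end{equation}
the sum being over pairs of disjoint bridges $B_i$ from $(0,a_i)$ to $(n,b_i)$. For $l>M$ and $m\ge M$ let
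\[
L(l;a)=\e^{2\tau l}\sum w_{-\infty,l}(\Gamma)\pi_M^-(\Gamma),\qquad
R(m;b)=\e^{2\tau m}\sum w_{N-m,\infty}(\Gamma)\pi_M^+(\Gamma).
\]
The first sum is over left caps at $(l,a)$ with no cut in $(M,l)$. The second is over right caps at $(N-m,b)$ with no cut in $(N-m,N-M]$, and does not depend on $N$. Set $L=R=0$ for other values of $l,m$.

Split each $\Gamma\in\cA_N$ at its first and last cuts in $(M,N-M]$. The factors $\pi_M^\pm(\Gamma)$ depend only on the respective caps. So \eqref{eq:mult} and Lemma~\ref{lem:split} give the identity
\begin{equation}\label{eq:LGR}
\e^{2\tau N}g_{N,M}=\sum_{l+n+m=N}\ \sum_{a,b\in\W}L(l;a)\,G(n;a,b)\,R(m;b)+E_N,
\end{equation}
where $E_N$ is the contribution of the graphs with no cut in $(M,N-M]$.

\subsection{Proof of Theorem~\ref{thm:A}}
We use two statements, which are proved in Subsection~\ref{sub:caps} and in Section~\ref{sec:reduction} respectively.

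\begin{lem}\label{lem:caps}
We have $L(l;a)+R(l;a)\le C\e^{-c(l+|a|)}$ and $E_N\le C\e^{-cN}$, with $C$ depending on $M$.
\end{lem}

\begin{thm}\label{thm:G}
The kernel \eqref{eq:G} satisfies the conclusion of Theorem~\ref{thm:B}.
\end{thm}

If $l+n+m=N$, then $N\le(1+n)(1+l+m)$. So dominated convergence applies to \eqref{eq:LGR} multiplied by $N^2$, and yields
\[
\lim_{N\to\infty}N^2\e^{2\tau N}g_{N,M}=\psi_M:=\sum_{l,m,a,b}L(l;a)\,\kappa U([a])V([b])\,R(m;b)<\infty .
\]
Every term is nonnegative, since $G\ge0$. Take $M=0$. For each $z\in\N$ the path through $(1,0),(0,0),(0,1),\dots,(0,z),(1,z)$ is a left cap, so $L(1;(0,z))>0$. Its mirror image shows that $R(0;(0,z))>0$. Since $U(z),V(z)>0$ for large $z$, we get $\psi_0>0$.

By \eqref{eq:sandwich}, the upper and lower limits of $N^2\e^{2\tau N}g_N$ are finite, are at least $\vartheta^2\psi_0$, and differ by at most $\delta_M\psi_0$. Letting $M\to\infty$ proves the theorem.\qed

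\subsection{Mass gap for two subcritical connections}
Let $n\in\N$, and let $\sfu,\sfv$ be vertices with horizontal coordinates at most $0$. A pair $(A_1,A_2)$ of connected graphs, with $\sfu\in A_1$ and $\sfv\in A_2$, is \emph{thick} if both graphs meet $\cH_n$ and
\[
\#_jA_1+\#_jA_2\ge3\qquad\text{for all }0<j<n .
\]
Its \emph{radius} is the larger of $\max_{\sfx\in A_1}|\sfx-\sfu|$ and $\max_{\sfx\in A_2}|\sfx-\sfv|$.

\begin{thm}\label{thm:gap}
There is $\nu>0$ such that, for all $n,\sfu,\sfv$ as above and all $\rho\ge0$, each of
\begin{gather*}
\PPP\bigl(\text{there is a thick pair of radius}\ge\rho\text{ with }A_i\text{ open in }\omega_i,\ i=1,2\bigr),\\
\PP\bigl(\text{there is a thick pair of edge-disjoint open graphs of radius}\ge\rho\bigr)
\end{gather*}
is at most $C\e^{-2\tau n-\nu(n+\rho)}$.
\end{thm}

\begin{proof}
By \eqref{eq:BK} it is enough to treat $\PPP$. We may then take for the pair the cluster $\Gamma_1$ of $\sfu$ in $\omega_1$ and the cluster $\Gamma_2$ of $\sfv$ in $\omega_2$.

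\smallskip
\emph{Step 1. Few lines are wide.} Let $h$ be a large integer. Call $j\in(0,n)$ \emph{wide} for $\Gamma$ if $\Gamma\cap\cH_j$ has diameter at least $2h$. We claim that, for a suitable $h=h(p)$,
\begin{equation}\label{eq:wide}
\PP\bigl(\sfu\lra\cH_n,\text{ at least }n/8\text{ values of }j\text{ are wide for the cluster of }\sfu\bigr)\le C\e^{-(\tau+\tau/448)n}.
\end{equation}

Let $\cD(\sfs,\sft,r)$ be the event that there is an open path with the following properties. It starts at one of $\sfs,\sft$ and passes through the other (we allow $\sfs=\sft$). It ends on the vertical line of its starting point. Its maximal distance from its starting point is $r$.

This event is empty unless $|\sft-\sfs|\le r$. There are at most $2(2r+1)$ choices for the two ends of the path, and the path covers the horizontal distance $\ell=|\sfe_1\cdot(\sft-\sfs)|$ twice. So the BK inequality and \eqref{eq:decay} bound the probability by $6r\e^{-2\tau\ell}$. By \eqref{eq:radius} it is also at most $16r\e^{-\tau r}$. Taking the geometric mean of the two bounds gives, for $0\le\lambda\le\tau$,
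\begin{equation}\label{eq:detour}
\sum_{\sft}\e^{\lambda\sfe_1\cdot(\sft-\sfs)}\,\PP\bigl(\cD(\sfs,\sft,r)\bigr)\le90r^3\e^{-\tau r/2}.
\end{equation}

On the event in \eqref{eq:wide}, choose an open path $\gamma$ from $\sfu$ to $\cH_n$ and extend it to a spanning tree of the cluster. For each wide $j$ pick a vertex $\sfx_j\in\gamma\cap\cH_j$, and a vertex $\sfy_j\in\cH_j$ of the cluster with $|\sfy_j-\sfx_j|\ge h$. Let $\gamma_j$ be the path from $\sfx_j$ to $\sfy_j$ in the tree, and let $\rho_j\ge h$ be its maximal distance from $\sfx_j$. The intersection $\gamma_j\cap\gamma$ is an initial segment of $\gamma_j$, possibly a single vertex.

By the Vitali covering lemma, the intervals $[j-\rho_j,j+\rho_j]$ have a disjoint subfamily whose threefold dilates cover all wide $j$. For this subfamily the paths $\gamma_j$ are disjoint, and $7\sum\rho_j\ge n/8$. List its segments $\gamma_j\cap\gamma$ in their order along $\gamma$. Let the $i$-th one run from $\sfs_i$ to $\sft_i$, and let $r_i$ be the corresponding $\rho_j$. Then the increasing events
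\[
\{\sfu\lra\sfs_1\},\ \cD(\sfs_1,\sft_1,r_1),\ \{\sft_1\lra\sfs_2\},\ \dots,\ \cD(\sfs_m,\sft_m,r_m),\ \{\sft_m\lra\sfs_{m+1}\}
\]
occur disjointly, with $\sfs_{m+1}\in\cH_n$, all $r_i\ge h$, and $\sum r_i\ge n/56$.

Apply the BK inequality and sum over $m$, $\sfs_i$, $\sft_i$, $r_i$. Put $\lambda=\tau-\tau/448$ and multiply each term by
\[
\exp\Bigl\{\lambda\bigl(\sfe_1\cdot(\sfs_{m+1}-\sfu)-n\bigr)+\frac\tau4\Bigl(\sum r_i-\frac n{56}\Bigr)\Bigr\}\ge1 .
\]
Now drop the constraints on $\sfs_{m+1}$ and $\sum r_i$. By \eqref{eq:detour}, the probability in \eqref{eq:wide} is at most
\[
\e^{-(\lambda+\tau/224)n}\sum_{m\ge0}\chi^{m+1}\Bigl(\sum_{r\ge h}90r^3\e^{-\tau r/4}\Bigr)^m,
\qquad \chi=\sum_{\sfx}\e^{\lambda\sfe_1\cdot\sfx}\,\PP(0\lra\sfx).
\]
Here $\chi<\infty$ by \eqref{eq:decay}, so the series converges once $h$ is large. This proves \eqref{eq:wide}.

\smallskip
\emph{Step 2. Surgery on the other lines.} Let $\cT$ be the set of thick pairs $(\Gamma_1,\Gamma_2)$ in which each graph has fewer than $n/8$ wide values of $j$. For such a pair let $J$ be the set of even $j\in(0,n)$ which are wide for neither graph. It has at least $n/4-1$ elements.

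Let $j\in J$, and let $(j,y)$ be the lowest point of $\Gamma_i$ on $\cH_j$. To \emph{pinch} $\Gamma_i$ at $j$, delete its vertices on $\cH_j$ together with their edges. Then add the two segments $\{j\pm1\}\times[y,y+2h]$ and the two horizontal edges at $(j,y)$. Every component left by the deletion touches one of the segments, so the new graph is connected. It still contains its root $\sfu$ or $\sfv$, and still meets $\cH_n$. Its only vertex on $\cH_j$ is $(j,y)$, and its vertices on the other even lines are unchanged. All changes take place in the box $[j-1,j+1]\times[y,y+2h]$.

For $S\subset J$, let $(\Gamma_1^S,\Gamma_2^S)$ be obtained by pinching both graphs at every $j\in S$. Let $d=d(h)$ bound the number of edges touching two such boxes. Then
\[
w(\Gamma_1^S)w(\Gamma_2^S)\ge p^{d\,\#S}\,w(\Gamma_1)w(\Gamma_2).
\]
Since the original pair is thick, $S$ is exactly the set of even $j\in(0,n)$ with $\#_j\Gamma_1^S=\#_j\Gamma_2^S=1$. So the new pair determines $S$ and the boxes, and it has at most $2^{d\,\#S}$ preimages. With $\eta=(p/2)^d$ we conclude that
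\begin{align*}
(1+\eta)^{n/4-1}\sum_{\cT}w(\Gamma_1)w(\Gamma_2)
&\le\sum_{\cT}\sum_{S\subset J}\eta^{\#S}w(\Gamma_1)w(\Gamma_2)\\
&\le\PP(\sfu\lra\cH_n)\,\PP(\sfv\lra\cH_n)\le Cn^2\e^{-2\tau n}.
\end{align*}
Thick pairs outside $\cT$ are controlled by \eqref{eq:wide} for one cluster and \eqref{eq:radius} for the other. Hence $(\Gamma_1,\Gamma_2)$ is thick with probability at most $C\e^{-(2\tau+c)n}$.

\smallskip
\emph{Step 3. The radius.} By \eqref{eq:radius}, the radius is at least $\rho$ with probability at most $C\e^{-\tau\rho/2}$. Combine this with the previous bound by $\min\{x,y\}\le x^{1-\varepsilon}y^\varepsilon$, with $\varepsilon>0$ so small that $(1-\varepsilon)(2\tau+c)>2\tau$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:caps}}\label{sub:caps}
Consider a left cap which contributes to $L(l;a)$. It contains a path between its two points on $\cH_l$. Together with the gate, this path surrounds $0^*$. It therefore uses the edge between $\sfu=(-i,0)$ and $\sfv=(-i,1)$ for some $i\ge0$. Removing this edge leaves two disjoint paths, from $\sfu$ and from $\sfv$, to $\cH_l$.

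Grow these paths into two disjoint trees which together contain all vertices of the cap. There is no cut in $(M,l)$, so the trees form a thick pair, with $\cH_M,\cH_l$ in the roles of $\cH_0,\cH_n$. Its radius is at least $\max\{i,|a|-1\}$. The weights of different caps at $(l,a)$ are probabilities of disjoint events. By Theorem~\ref{thm:gap},
\[
L(l;a)\le C\sum_{i\ge0}\e^{-\nu(l+\max\{i,|a|\})}\le C\e^{-c(l+|a|)}.
\]
The mirror image of this argument bounds $R$.

A graph which contributes to $E_N$ contains a circuit around $0^*$ and $\sfx_N^*$. It thus contains disjoint paths from $(-i,0)$ and $(-i,1)$ to $\cH_{N+1}$, for some $i\ge0$. The same argument, with the lines $\cH_M$ and $\cH_{N-M+1}$, gives $E_N\le C\sum_i\e^{-\nu(N+i)}$.\qed

\section{Reduction to the Effective Random Walk}\label{sec:reduction}

We prove Theorem~\ref{thm:G} by checking the hypotheses of Theorem~\ref{thm:B}.

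\subsection{Irreducible pairs}
Call $j$ a \emph{common cut} of two connected graphs if each of them has exactly one vertex on $\cH_j$. A pair of bridges $B_i$ from $(0,a_i)$ to $(n,b_i)$ is \emph{irreducible} if it has no common cut in $(0,n)$, that is, if it is thick. For $n\ge1$ define
\begin{align*}
k(n;a,b)&=\e^{2\tau n}\sum w_{0,n}(B_1)\,w_{0,n}(B_2),&&a,b\in\Z^2,\\
K(n;a,b)&=\e^{2\tau n}\sum w_{0,n}(B_1\cup B_2),&&a,b\in\W .
\end{align*}
The first sum is over all irreducible pairs, and the second over the disjoint ones. Both kernels are zero at $n=0$.

Split a pair of bridges at its common cuts and use \eqref{eq:mult}. Disjoint bridges keep their vertical order, so the kernel \eqref{eq:G} equals $\sum_mK^m$. Likewise, for $n\ge1$, the kernel $F=\sum_mk^m$ is given by the sum defining $k$ with the irreducibility requirement removed.

For fixed $a$, the weights in either sum are probabilities of disjoint events, under $\PPP$ and $\PP$ respectively. So Theorem~\ref{thm:gap} gives:
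\begin{equation}\label{eq:tail}
\text{pairs of radius}\ge\rho\text{ contribute at most }C\e^{-\nu(n+\rho)}\text{ to }k(n;a,b)\text{ or to }K(n;a,b).
\end{equation}

Now consider independent clusters, in the whole plane, which join $(0,a_i)$ to $(n,b_i)$, $i=1,2$. Split them at their first and last common cuts in $(0,n)$. The middle part is a pair of bridges, or is trivial. By \eqref{eq:mult}, for $n\ge1$,
\begin{equation}\label{eq:free}
\e^{2\tau n}\prod_{i=1,2}\PP\bigl((0,a_i)\lra(n,b_i)\bigr)=(\alpha F\beta+\alpha_0)(n;a,b).
\end{equation}
Here $\alpha$ collects the weights of the left parts, $\beta$ those of the right parts, and $\alpha_0$ those of the pairs with no common cut. Each is multiplied by $\e^{2\tau l}$, where $l$ is its time variable. These three kinds of pairs are thick, the right parts after a reflection. By Theorem~\ref{thm:gap},
\begin{equation}\label{eq:ends}
0\le\alpha(l;a,b),\ \beta(l;a,b),\ \alpha_0(l;a,b)\le C\e^{-\nu(l+|b-a|)}.
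\end{equation}

\subsection{The step distribution}
The kernel $k$ depends only on $n$ and $b-a$. Property {\bf(P1)} follows from \eqref{eq:tail}. Property {\bf(P2)} follows by exchanging the two bridges, or by reflecting one of them. For {\bf(P3)}, take two single edges, and then pair the bridge $(0,0),(1,0),(1,1),(2,1)$ with a straight one.

It remains to check that $k$ has total mass one. Put $k_n=\sum_bk(n;0,b)$ and $F_n=\sum_bF(n;0,b)$. The series $\sum k_ns^n$ converges for some $s>1$, and $(F_n)$ is the renewal sequence of $(k_n)$.

If $\sum k_n>1$, then $\sum F_ns^n=\infty$ for some $s<1$. This is impossible, because $F_n\le\e^{2\tau n}\PP(0\lra\cH_n)^2\le Cn^2$. If $\sum k_n<1$, then $F_n$ decays exponentially. By \eqref{eq:free} and \eqref{eq:ends}, so does $\e^{2\tau n}\PP(0\lra(n,0))^2$, contrary to the definition of $\tau$. Hence $\sum k_n=1$.

\subsection{Verification of (K1)}
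Let $a,b\in\W$. Call two bridges \emph{close} if a vertex of one equals, or is adjacent to, a vertex of the other. A pair which is not close has $w_{0,n}(B_1\cup B_2)=w_{0,n}(B_1)w_{0,n}(B_2)$, so it contributes equally to $K(n;a,b)$ and to $k(n;a,b)$. Every pair contributing to $k(n;a,\bar b)$ intersects, by planarity.

Thus only close pairs contribute to $(K-Q)(n;a,b)$. Such a pair, of radius $\rho\ge1$, satisfies $[a]\le2\rho+1$. It follows that $[a]+[b]+|b_1-a_1|\le12\rho$. Now {\bf(K1)} follows from \eqref{eq:tail}.

\subsection{Verification of (K2)}
Let $F^\dagger$ be the part of $F=\sum_mk^m$ which comes from trajectories that never visit the diagonal $\{a_1=a_2\}$, the endpoints included.

For $n\ge1$, the number $\e^{-2\tau n}G(n;a,b)$ is at most the probability that there are vertex-disjoint open paths from $(0,a_i)$ to $(n,b_i)$, $i=1,2$. By \eqref{eq:BK}, this is at most the $\PPP$-probability that there are such paths with the $i$-th one open in $\omega_i$. On that event, at every common cut in $(0,n)$ of the two clusters, the two cut vertices lie on the respective paths. They are therefore distinct. The splitting which led to \eqref{eq:free} now gives
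\begin{equation}\label{eq:dom}
G\le I+\alpha F^\dagger\beta+\alpha_0 .
\end{equation}
Lemma~\ref{lem:green} below is an elementary bound on the walk with steps $k$. It states that
\[
\sum_n\sum_{b':[b']=z'}F^\dagger(n;a',b')\le C\min\bigl\{|[a']|,|z'|\bigr\}.
\]
Sum \eqref{eq:dom} over $n$ and over $b$ with $[b]=z$. By \eqref{eq:ends}, the changes of gap produced by $\alpha$ and $\beta$ have exponential tails. The sum is therefore at most $C\min\{[a],z\}$. This is {\bf(K2)}, and Theorem~\ref{thm:G} follows from Theorem~\ref{thm:B}.\qed

\section{Effective Random Walk}\label{sec:rw}

In this section $k$ and $K$ are as in Theorem~\ref{thm:B}. As before, $F=\sum_mk^m$, and $F^\dagger$ is its version killed on the diagonal. We first study $D=\sum_mQ^m$, and then pass from $D$ to $G$.

\subsection{The antisymmetric kernel}

\begin{lem}\label{lem:green}
For $a\in\Z^2$ and $z\in\Z$, $\ \sum_n\sum_{b:[b]=z}F^\dagger(n;a,b)\le C\min\{|[a]|,|z|\}$.
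\end{lem}

\begin{proof}
This is the usual effective resistance bound. The gap performs a random walk on $\Z$ whose step law $q$ is symmetric, with $q(1)>0$. The sum equals $\mathsf g([a],z)$, where $\mathsf g$ is the Green function of this walk killed at $0$. Since $\mathsf g(z',z)=\mathsf g(z,z')\le\mathsf g(z,z)$, it suffices to show that $\mathsf g(z,z)\le|z|/q(1)$ for $z\ne0$.

Kill the walk also outside a large finite interval, and let $f(x)$ be the expected number of visits to $z$ starting from $x$. Then $f(0)=0$, and summation by parts gives
\[
f(z)=\frac12\sum_{x,x'}q(x-x')\bigl(f(x)-f(x')\bigr)^2\ge q(1)\sum_x\bigl(f(x+1)-f(x)\bigr)^2\ge\frac{q(1)f(z)^2}{|z|}.
\]
Let the interval increase to $\Z$.
\end{proof}

For $a,b\in\W$ we have
\begin{equation}\label{eq:refl}
D(n;a,b)=F(n;a,b)-F(n;a,\bar b)=F^\dagger(n;a,b)-F^\dagger(n;a,\bar b).
\end{equation}
Indeed, by {\bf(P2)} the function $a\mapsto k^m(n;a,b)-k^m(n;a,\bar b)$ changes sign under $a\mapsto\bar a$, and $k$ acts on such functions as $Q$ does. By induction on $m$ this function equals $Q^m(n;a,b)$ on $\W$, which gives the first equality. For the second, exchange the two coordinates after the first visit to the diagonal.

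\begin{lem}\label{lem:D}
There is $\kappa>0$ such that for all $a,b\in\W$,
\[
n^2|D(n;a,b)|\le C[a][b]\qquad\text{and}\qquad\lim_{n\to\infty}n^2D(n;a,b)=\kappa[a][b].
\]
\end{lem}

\begin{proof}
For $\theta\in[-\pi,\pi]^2$ write $\theta^2=\theta_1^2+\theta_2^2$, and let
\[
\hat k(s,\theta)=\sum_{n,x}k(n,x)s^n\e^{i\theta\cdot x},\qquad
\hat F_n(\theta)=\sum_xF(n;0,x)\e^{i\theta\cdot x}.
\]
Then $\sum_n\hat F_n(\theta)s^n=1/(1-\hat k(s,\theta))$. By {\bf(P1)}, $\hat k$ is analytic on a neighbourhood of $\{|s|\le1\}\times[-\pi,\pi]^2$. By {\bf(P2)} and {\bf(P3)}, it takes the value $1$ on this set only at $(1,0)$. At that point $\partial_s\hat k=\mu:=\sum n\,k(n,x)>0$.

For small $\theta$, the implicit function theorem gives a unique root $s(\theta)$ of $\hat k=1$ near $1$. By {\bf(P2)},
\[
s(\theta)=1+\tfrac12\sigma^2\theta^2+o(\theta^2),\qquad\sigma^2=\mu^{-1}\sum x_1^2\,k(n,x)>0 .
\]
By compactness and the residue theorem, $\hat F_n(\theta)=s(\theta)^{-n-1}/\partial_s\hat k(s(\theta),\theta)+O(\e^{-cn})$ uniformly for $\theta$ near $0$, and $\hat F_n(\theta)=O(\e^{-cn})$ uniformly elsewhere. Consequently
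\begin{equation}\label{eq:Fhat}
|\hat F_n(\theta)|\le C\e^{-cn\theta^2},\qquad\hat F_n(\theta/\sqrt n)\to\mu^{-1}\e^{-\sigma^2\theta^2/2}.
\end{equation}

Put $\Delta_a(\theta)=\e^{i\theta\cdot a}-\e^{i\theta\cdot\bar a}$. Apply Fourier inversion to \eqref{eq:refl} and symmetrize in $\theta_1,\theta_2$. This gives
\[
D(n;a,b)=\frac1{8\pi^2}\int_{[-\pi,\pi]^2}\hat F_n(\theta)\,\Delta_a(\theta)\overline{\Delta_b(\theta)}\,d\theta .
\]
We have $|\Delta_a(\theta)|\le|\theta_2-\theta_1|\,[a]$ and $\sqrt n\,\Delta_a(\theta/\sqrt n)\to i(\theta_2-\theta_1)[a]$. Substitute $\theta/\sqrt n$ for $\theta$. Both claims follow from \eqref{eq:Fhat} and dominated convergence, with
\[
\kappa=\frac1{8\pi^2\mu}\int_{\R^2}(\theta_2-\theta_1)^2\e^{-\sigma^2\theta^2/2}\,d\theta>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $W=K-Q$, and write $\dot A(n;a,b)=nA(n;a,b)$. At each fixed time all our kernels have bounded absolute row sums. They are thus formal power series with bounded operators as coefficients, and $A\mapsto\dot A$ obeys the Leibniz rule. From $G=(I-K)^{-1}$ and $D=(I-Q)^{-1}$ we get
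\[
G=(I+GW)D=D(I+WG),\qquad\dot G=G\dot QG+G\dot WG,\qquad\dot D=D\dot QD .
\]
Together these give the identity on which the proof rests:
\begin{equation}\label{eq:key}
\dot G=(I+GW)\,\dot D\,(I+WG)+G\dot WG .
\end{equation}

\subsubsection*{Norms}
Record a kernel $A$ on $\W$ by the matrices $A(n,y)$, $y\in\Z$, with entries
\[
A(n,y)_{zz'}=A\bigl(n;(0,z),(y,y+z')\bigr),\qquad z,z'\in\N .
\]
The product of kernels becomes convolution in $(n,y)$ of matrix-valued functions. For a matrix $X$ put
\[
\|X\|=\sum_{z,z'}(zz')^{-3}|X_{zz'}|,\qquad\|X\|_*=\sup_{z,z'}\,(zz')^3|X_{zz'}| .
\]
Then $\|XYZ\|\le\|X\|\,\|Y\|_*\|Z\|$. Let $\iota$ be the column vector with $\iota_z=z$. We have three estimates.
\begin{itemize}
\item[(i)] $\|W(n,y)\|_*+\|\dot W(n,y)\|_*\le C\e^{-c(n+|y|)}$, by {\bf(K1)}.
\item[(ii)] $\sum_{n,y}\bigl(\|G(n,y)\|+\|D(n,y)\|\bigr)<\infty$, by {\bf(K2)}, \eqref{eq:refl} and Lemma~\ref{lem:green}.
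\item[(iii)] $n^2\|D(n,y)\|\le C$, and $\|n^2D(n,y)-\kappa\iota\iota^{\mathsf T}\|\to0$ for each $y$, by Lemma~\ref{lem:D}.
\end{itemize}
Let $\mathbf G=\sum_{n,y}G(n,y)$ and $\mathbf W=\sum_{n,y}W(n,y)$. Define
\[
m_n=\max_{j\le n}\,\sup_y\,j^2\|G(j,y)\|,\qquad S_n=\sum_{j\le n}\sum_y\|\dot D(j,y)\| .
\]
By (ii), each $m_n$ is finite and $S_n/n\to0$.

\subsubsection*{Asymptotics}
Expand the right-hand side of \eqref{eq:key} at $(n,y)$, $n\ge1$, as a sum of five convolutions. Let $\Sigma_1(n,y)$ collect the summands which contain a factor $\dot D$ evaluated at a time $j\ge n/2$. Let $\Sigma_2(n,y)$ collect all the others. Thus $n^2G(n,y)=n\Sigma_1(n,y)+n\Sigma_2(n,y)$.

In $\Sigma_1$ we have $n\|\dot D(j,\cdot)\|\le C$ by (iii), and the remaining factors are summable by (i) and (ii). Hence $n\|\Sigma_1(n,y)\|\le C$. For fixed $y$, dominated convergence gives
\begin{equation}\label{eq:main}
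n\Sigma_1(n,y)\to\kappa\,UV^{\mathsf T},\qquad
U=\iota+\mathbf G\mathbf W\iota,\quad V^{\mathsf T}=\iota^{\mathsf T}+\iota^{\mathsf T}\mathbf W\mathbf G .
\end{equation}

In each summand of $\Sigma_2$, some factor $G$, $W$ or $\dot W$ is evaluated at a time in $[n/8,n]$. The norm of that factor is at most $C(1+m_n)n^{-2}$, uniformly in its spatial argument. Sum the other factors freely over times up to $n$. A factor $\dot D$ then contributes $S_n$, and every other factor contributes a constant. So
\begin{equation}\label{eq:rest}
n\|\Sigma_2(n,y)\|\le\varepsilon_n(1+m_n),\qquad\varepsilon_n=C\,\frac{1+S_n}{n}\to0 .
\end{equation}

Choose $n_0$ such that $\varepsilon_n\le1/2$ for $n\ge n_0$. The two bounds give $m_n\le m_{n_0}+C+\frac12(1+m_n)$ for all $n$, so $(m_n)$ is bounded. This is the inequality in \eqref{eq:B}. The right-hand side of \eqref{eq:rest} now tends to zero, and \eqref{eq:main} gives the limit in \eqref{eq:B}.

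Finally, $|\mathbf W_{zz'}|\le C\e^{-c(z+z')}$ by {\bf(K1)}, and $0\le\mathbf G_{zz'}\le C\min\{z,z'\}$ by {\bf(K2)}. Hence $\mathbf G\mathbf W\iota$ and $\iota^{\mathsf T}\mathbf W\mathbf G$ have bounded entries. That is, $U(z)-z$ and $V(z)-z$ are bounded.\qed

\end{document}
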